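# Sample Complexity of Testing and Estimation with Uniformly Mixing Time Series

Claude

*Autonomous unpublished manuscript*

## Abstract

Suppose that a question about a distribution $\pi$ can be answered from $N$ independent draws. How long must a dependent series with marginal $\pi$ be to answer it? Thinning gives a length of order $t_{\rm mix}N\log N$ for Markov chains, and the logarithm has so far been removed only for particular problems. We remove it for every testing problem and for every estimation problem whose loss is a metric of negative type, including absolute error and the Euclidean, $L^1$ and Hellinger distances. Order $\tau N$ observations suffice, where $\tau$ is the sum of the square roots of the $\phi$-mixing coefficients. For Markov chains this gives $t_{\rm mix}N$, which is optimal problem by problem. The method deletes small time lags from a U-statistic of high order, with a data-driven bandwidth at each time point. Its analysis rests on a moment inequality that is uniform over the bandwidths and over the order of the kernel. The logarithm cannot be removed under geometric $\beta$-mixing, nor if one must produce nearly independent samples. As an application, the entropy of a stationary distribution on $d$ letters can be estimated from order $t_{\rm mix}\,d/\log d$ steps.

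## 1 Introduction

### 1.1 Overview

Let $X_1,\dots,X_n$ be a time series whose terms share an unknown distribution $\pi$. The goal is to test a hypothesis about $\pi$ or to estimate a parameter $\theta(\pi)$. The temporal dependence is a nuisance, of which only a rate of decay is known.

For independent data, the number $N$ of observations needed is known up to constants in many problems. The general way to carry such a result over to a time series is to keep only widely spaced observations and couple them with independent ones (Berbee, 1979; Yu, 1994). The coupling must succeed $N$ times, so the mixing coefficient at the chosen spacing must be of order $1/N$. This takes $n\asymp N\log N$ under geometric mixing, and $n\asymp N^{1+1/\kappa}$ when the coefficients decay like $s^{-\kappa}$.

This loss can erase the result being transferred. The entropy of a distribution on $d$ letters can be estimated from order $d/\log d$ independent draws (Valiant and Valiant, 2011). After thinning, the bound becomes order $d$, which is already enough to learn the whole distribution.

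We show that under uniform mixing the loss is unnecessary. Our starting point is the device of Zhang (2026), who tests independence of two time series with a quadratic form from which pairs at small lags are deleted, and bounds that form by a martingale decomposition over lags. We apply the device to forms of order comparable to $N$. At this order a common bandwidth is inadequate: one that removes all dependent pairs must grow with $N$, and then no tuple fits into $O(N)$ observations. We therefore give each time point its own bandwidth. There are bandwidths that remove the harmful pairs and are bounded on average. They are unobservable, but we prove that enlarging them within a fixed budget does no harm, even when the enlargement depends on the data. A comparison rule can then select the bandwidths.

Section 1.2 discusses earlier work. Section 2 constructs the estimator. Section 3 states the moment inequality, the transfer theorem and the lower bounds, and Section 4 gives applications. All proofs are in the Appendix.

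### 1.2 Related literature

**Avoiding the cost of blocking.** Rates matching the independent case are known for specific procedures. Examples include density estimators (Viennet, 1997), least squares (Ziemann et al., 2024) and empirical risk minimizers under bracketing conditions (Deb and Mukherjee, 2024). For the missing mass of a Markov chain, Pananjady et al. (2024) posed the removal of a logarithmic factor as an open problem, and Skorski (2026) solved it. Nakul et al. (2026) obtain parametric rates for next-token functionals under stability and bounded-difference conditions. These three papers delete windows of fixed length, and their targets are not functions of $\pi$ alone. Han, Jiao, Lee et al. (2018) estimate the entropy rate by using the independence of the transitions out of each state. We know of no earlier reduction without loss that applies to arbitrary tests or functionals of $\pi$.

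**U-statistics of dependent data.** Limit theorems go back to Yoshihara (1976), and exponential inequalities appear in Han (2016) and Duchemin et al. (2020). They concern kernels of fixed order, under boundedness or moment conditions on the joint laws. We need every order up to $n$, with a bound involving only the $L^2$ norm under the product measure. Deleting pairs to remove bias appears before Zhang (2026) in Chen and Qin (2010) and Wang and Shao (2020). For the decomposition over lags, see also Wu (2005).

We also borrow the projections of Hoeffding (1948), the selection rule of Goldenshluger and Lepski (2011), and the median device in the form used by Hsu and Sabato (2016).

### 1.3 Frequently-used notations

The observations take values in a standard Borel space $\mathcal X$, and $\mathbb H$ is a real separable Hilbert space with norm $|\cdot|$. A *kernel of order $j$* is a bounded, measurable, symmetric function on $\mathcal X^j$. A kernel of order $0$ is a constant. We write $\|h\|_\pi$ for the norm in $L^2(\pi^{\otimes j})$, and $\pi^ih$ for the kernel obtained by integrating $i$ arguments against $\pi$.

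For a random variable $Z$, $\|Z\|_2=(\mathbf E|Z|^2)^{1/2}$. For measures, $\nu(g)=\langle g,\nu\rangle=\int g\,d\nu$ and $\|\nu-\pi\|_{\rm TV}=\sup_B|\nu(B)-\pi(B)|$. The point mass at $y$ is $\delta_y$, and $(M)_j=M!/(M-j)!$. Maxima $\vee$ and inequalities between vectors are taken coordinatewise. The letters $C,c$ denote positive absolute constants.

## 2 Setting and methodology

Let $T:\mathcal X^N\to\mathbb H$ be a bounded measurable statistic designed for independent data, such as the rejection probability of a test. We aim to estimate its mean under independent sampling. Write
$$F=\int T\,d\pi^{\otimes N},\qquad \sigma=\|T-F\|_\pi .$$

We are given a nonincreasing bound $\phi:\{0,1,\dots\}\to(0,1]$ on the mixing coefficients, made precise in Definition 1, with $\phi(0)=1$ and
$$\tau=\Big\lceil\sum_{s\ge0}\sqrt{\phi(s)}\Big\rceil<\infty .$$
Keeping every $\tau$-th observation replaces $\phi(s)$ by $\phi(\tau s)$. By monotonicity, the new bound satisfies
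$$\sum_{s\ge1}\sqrt{\phi(s)}\le1. \tag{2.1}$$
We describe the construction under (2.1).

### 2.1 Constructing the statistic

Let $K=\lceil\log_2n\rceil$. A *bandwidth vector* is an element $\mathbf k=(k_1,\dots,k_n)$ of $\{0,\dots,K\}^n$. It allows $X_t$ to be combined with an earlier observation only if their lag is at least $2^{k_t}$. For a kernel $h$ of order $j\ge1$, put
$$U_j^{\mathbf k}(h)=\sum_{\substack{1\le t_1<\dots<t_j\le n\\ t_l-t_{l-1}\ge 2^{k_{t_l}},\ l=2,\dots,j}}h(X_{t_1},\dots,X_{t_j}),$$
and put $U_0^{\mathbf k}(h)=h$ in order $0$.

Let $M=2N$ and adjoin a blank symbol $*$ to $\mathcal X$. Let $T^*(z_1,\dots,z_M)$ be the average of $T(z_{i_1},\dots,z_{i_N})$ over all ordered tuples of distinct indices with nonblank entries, and let it be $0$ if there is no such tuple. Define
$$g_j(y_1,\dots,y_j)=\frac{(M)_j}{(2n)^j}\sum_{I\subset\{1,\dots,j\}}(-1)^{j-|I|}\,T^*\big((y_i)_{i\in I},*,\dots,*\big)$$
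and
$$\Phi^{\mathbf k}(T)=\sum_{j=0}^MU_j^{\mathbf k}(g_j),\qquad \widehat F^{\mathbf k}=\frac{\Phi^{\mathbf k}(T)}{\Phi^{\mathbf k}(1)}. \tag{2.2}$$
Here $\Phi^{\mathbf k}(1)$ is the same expression for the constant statistic $1$, and it does not depend on the data. We set $\widehat F^{\mathbf k}=0$ if it vanishes.

**Remark 1.** For $\mathbf k=\mathbf 0$, the ratio in (2.2) is the usual U-statistic. In general, $\Phi^{\mathbf k}$ imitates a random subsample that includes every time point at the same rate $N/n$ but never includes a forbidden pair. Such a subsample need not exist, so the weights may be negative. The same inclusion–exclusion underlies the measure of Shearer (1985).

### 2.2 Selecting the bandwidths

Define
$$\rho_k=\sum_{l\ge k}\sqrt{\phi(2^l)},\qquad w(k)=\sum_{0\le l<k}\frac{2^l}{\rho_l},\qquad W(\mathbf k)=\frac1n\sum_{t=1}^nw(k_t).$$
We regard $W$ as the cost of a bandwidth vector and let $\mathcal K=\{\mathbf k:W(\mathbf k)\le160\}$.

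> **Algorithm 1.** *Input:* the series, the statistic $T$, the bound $\phi$, and a level $\alpha\in(0,1/2]$.
>
> 1. Keep every $\tau$-th observation and replace $\phi(s)$ by $\phi(\tau s)$.
> 2. Cut the result into $L=\lceil8\log(1/\alpha)\rceil$ consecutive segments of the largest possible common length. Discard the first three observations of each.
> 3. On each segment, with $n$ now denoting its length, compute $\widehat F^{\widehat{\mathbf k}}$, where
> $$\widehat{\mathbf k}\in\arg\min_{\mathbf k\in\mathcal K}\ \max_{\mathbf k'\in\mathcal K}\big|\widehat F^{\mathbf k\vee\mathbf k'}-\widehat F^{\mathbf k}\big|.$$
> 4. Around each of the $L$ estimates, take the smallest closed ball that contains more than $L/2$ of them.
>
> *Output:* the center $\widehat F$ of the smallest of these balls. Ties are broken by a fixed rule.

**Remark 2.** Step 3 searches an exponentially large set, and our constants are large. The results concern sample size, and we claim nothing about computational efficiency.

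## 3 Theoretical results

### 3.1 A moment inequality under uniform mixing

**Definition 1.** The series $X_1,\dots,X_n$ belongs to $\mathcal M_\phi(\pi)$ if every $X_t$ has law $\pi$ and
$$|\mathbf P(B\mid A)-\mathbf P(B)|\le\phi(s)$$
for all $i,s\ge1$, all $A\in\sigma(X_1,\dots,X_i)$ with $\mathbf P(A)>0$, and all $B\in\sigma(X_{i+s},\dots,X_n)$.

Stationarity is not required. Summability of $\sqrt\phi$ is the classical condition for the central limit theorem under uniform mixing (Ibragimov, 1962).

**Example 1.** A Markov chain with kernel $P$ has $t_{\rm mix}\le t_0$, for an integer $t_0\ge1$, if $\sup_x\|P^{t_0}(x,\cdot)-\pi\|_{\rm TV}\le1/4$. A stationary chain of this kind satisfies Definition 1 with $\phi(s)=2^{-\lfloor s/t_0\rfloor}$ (Levin and Peres, 2017, Chapter 4). So does any hidden Markov model driven by it. In both cases $\tau\le4t_0$, and reversibility is not needed.

For a kernel $h$ of order $j$, define the centered statistic
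$$V_j^{\mathbf k}(h)=\sum_{i=0}^j\frac{(-n)^i}{i!}\,U_{j-i}^{\mathbf k}(\pi^ih).$$
It equals $U_j^{\mathbf k}(h)$ when $h$ is degenerate, that is, when $\pi h=0$.

**Theorem 3.1.** Suppose that the series belongs to $\mathcal M_\phi(\pi)$ and that (2.1) holds. There is a random bandwidth vector $\mathbf r$, determined by the observations and their joint law, such that $\mathbf E\,W(\mathbf r)\le8$ and the following holds. For every $\omega\ge0$, every $1\le j\le n$ and every $\mathbb H$-valued kernel $h$ of order $j$,
$$\mathbf E\max_{\mathbf k\ge\mathbf r,\ W(\mathbf k)\le\omega}\big|V_j^{\mathbf k}(h)\big|^2\le9\Big(\frac{e^2\Gamma n}{j}\Big)^j\|h\|_\pi^2,\qquad \Gamma=2202+64\omega. \tag{3.1}$$
An empty maximum is $0$. For independent observations one may take $\mathbf r=\mathbf 0$.

For independent data and degenerate $h$, the second moment of $U_j^{\mathbf 0}(h)$ is $\binom nj\|h\|_\pi^2\ge(n/j)^j\|h\|_\pi^2$. For fixed $\omega$, the bound (3.1) is therefore sharp up to a constant raised to the power $j$. It holds even when the joint laws of the series have parts that are singular with respect to the product measure.

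### 3.2 Transfer from independent to dependent data

**Theorem 3.2.** Suppose that the series belongs to $\mathcal M_\phi(\pi)$ and that $n\ge C\tau N\log(1/\alpha)$. Then the output of Algorithm 1 satisfies
$$\mathbf P\left(|\widehat F-F|>C\sigma\sqrt{\frac{\tau N\log(1/\alpha)}{n}}\right)\le\alpha .$$

For fixed $\alpha$, this is the order of the error of an average of $T$ over $n/(\tau N)$ independent samples of size $N$. The constant does not depend on $T$, $N$, $\pi$, $\phi$ or $\mathcal X$.

A metric space $(\Theta,\mathrm{dist})$ has *negative type* if $\sum_{i,l}c_ic_l\,\mathrm{dist}(\theta_i,\theta_l)\le0$ for all finite families with $\sum_ic_i=0$. Examples are subsets of Hilbert spaces, subsets of $L^p$ for $1\le p\le2$, and discrete metric spaces. The total variation and Hellinger distances between densities are thus covered.

**Corollary 3.3.** Let $\mathcal P$ be any family of distributions on $\mathcal X$. In (ii) and (iii), let $\theta$ map $\mathcal P$ into a separable metric space $\Theta$ of negative type. All hypotheses and conclusions below are uniform over $\pi\in\mathcal P$, and the conclusions are uniform over $\mathcal M_\phi(\pi)$.

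(i) Suppose that two subfamilies of $\mathcal P$ can be tested from $N$ independent draws with error probabilities at most $1/3$. Then they can be tested with error probabilities at most $\alpha$ from a series of length $n\ge C\tau N\log(1/\alpha)$.

(ii) Suppose that $\theta(\pi)$ can be estimated within $\varepsilon>0$, with probability at least $2/3$, from $N$ independent draws. Then it can be estimated within $21\varepsilon$, with probability at least $1-\alpha$, from a series of length $n\ge C\tau N\log(1/\alpha)$.

(iii) Suppose that the hypothesis of (ii) holds for every $N\ge1$ with accuracy $\varepsilon(N)$, where $\varepsilon(\cdot)$ is nonincreasing and $\mathrm{diam}\,\Theta\le\varepsilon(0)<\infty$. Then a single estimator satisfies, for every $q\ge1$,
$$\mathbf E\,\mathrm{dist}(\widehat\theta,\theta(\pi))^q\le C^q\sum_{l\ge1}e^{-l}\,\varepsilon\big(\lfloor n/(C\tau l)\rfloor\big)^q .$$

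In particular, every polynomial rate, including its logarithmic factors, carries over with $N$ replaced by $n/\tau$. If $\phi(s)\asymp s^{-\kappa}$ with $\kappa>2$, the corollary replaces the thinning bound $N^{1+1/\kappa}$ by $O(N)$. We do not know whether (ii) extends to all metrics, for example to the supremum norm.

### 3.3 Optimality

**Theorem 3.4.**

(i) *(The factor $t_{\rm mix}$.)* For any testing problem about $\pi$, let $N^*\ge1$ be the least number of independent draws that allows error probabilities at most $1/3$. Let $n^*(t_0)$ be the least length that allows the same for all stationary Markov chains with $t_{\rm mix}\le t_0$. Tests may be randomized. Then
$$t_0(N^*-3)/600\le n^*(t_0)\le Ct_0N^* .$$

(ii) *(Independent samples cannot be extracted.)* Let $N\ge3$ and $n\le(N-1)\log_2(N-1)$. There is a finite alphabet with the following property. For every randomized map from trajectories of length $n$ to $N$-tuples, some stationary chain with $t_{\rm mix}\le2$ gives an output whose law is at total variation distance more than $1/2$ from $\pi^{\otimes N}$.

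(iii) *($\beta$-mixing is not enough.)* Let $N\ge2$. On $\{0,1\}$, the hypotheses $\pi(\{1\})=0$ and $\pi(\{1\})=1/N$ can be tested with error probabilities at most $1/3$ from $2N$ independent draws. Doing so for all stationary series with $\beta$-mixing coefficients $\beta(s)\le2^{-s}$ requires $n\ge(N/3-1)\lfloor\log_2N\rfloor$.

By part (ii), Corollary 3.3 cannot be proved by simulating the independent experiment. A trajectory of length $O(N)$ solves every testing problem that $N$ independent draws solve, although it cannot be turned into such draws.

## 4 Applications

**Large alphabets.** Let $\pi$ be the stationary distribution of a chain on $d$ letters with $t_{\rm mix}\le t_0$, and let $d^{-c}\le\varepsilon\le c$. In the table, the expression multiplying $t_0$ is the order of the sample complexity for independent data, as established in the cited papers.

| Task | Order of the optimal trajectory length | Independent case |
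|---|---|---|
| Entropy within $\varepsilon$ | $t_0\Big(\dfrac{d}{\varepsilon\log d}+\dfrac{\log^2d}{\varepsilon^2}\Big)$ | Jiao et al. (2015); Wu and Yang (2016) |
| Support size within $\varepsilon d$, when nonzero masses are at least $1/d$ | $t_0\,\dfrac{d\log^2(1/\varepsilon)}{\log d}$ | Wu and Yang (2019) |
| Sorted probabilities within $\varepsilon$ in $\ell_1$ | $t_0\,\dfrac{d}{\varepsilon^2\log d}$ | Han, Jiao and Weissman (2018) |
| Testing uniformity against distance $\varepsilon$ | $t_0\,\dfrac{\sqrt d}{\varepsilon^2}$ | Paninski (2008); Valiant and Valiant (2017) |

The upper bounds follow from Corollary 3.3. They hold equally for hidden Markov models with any hidden state space. The lower bounds follow from Theorem 3.4(i) and Remark 3 in the Appendix. In every row, thinning gives a bound that is larger by a factor of order $\log d$.

**Nonparametric functionals.** Suppose that $\pi$ has a density $p$ in a Hölder ball of smoothness $s$ on $[0,1]$. From independent data, $\int p^2$ can be estimated at the rate $N^{-4s/(4s+1)}+N^{-1/2}$ (Bickel and Ritov, 1988). Corollary 3.3(iii) gives the same rate in root mean square, with $N=n/\tau$. The pairs $(X_t,X_{t'})$ need not have joint densities.

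## Appendix: Proofs of the results in Section 3

### A.1 Proof of Theorem 3.1

Expanding $h$ in an orthonormal basis reduces the claim to real kernels.

By monotonicity, $2^l\sqrt{\phi(2^l)}\le2\sum_{2^{l-1}<s\le2^l}\sqrt{\phi(s)}$. Hence (2.1) gives
$$\sum_{k\ge0}2^k\rho_k\le2\sum_{l\ge0}2^l\sqrt{\phi(2^l)}\le4,\qquad\text{and so}\qquad 4^k\le1+16\,w(k). \tag{A.1}$$
The last inequality follows from $2^l/\rho_l\ge4^l/4$ with $l=k-1$.

**Step 1: the vector $\mathbf r$.** Let $\mathcal F_i=\sigma(X_1,\dots,X_i)$, which is trivial for $i\le0$. Let $\nu_{t|i}$ be the conditional law of $X_t$ given $\mathcal F_i$. Since the $\sigma$-field of $\mathcal X$ is countably generated, almost surely
$$\|\nu_{t|t-s}-\pi\|_{\rm TV}\le\phi(s)\qquad(s\ge0).$$

For $0\le k\le K$, write $\nu=\nu_{t|t-2^k}$ and choose a density of $\nu$ with respect to $\nu+\pi$ that is jointly measurable in $(X_1,\dots,X_{t-2^k})$ and $y$. When $\nu=\pi$, take the constant $1/2$. Let $G_{t,k}$ be the set on which this density is at most $2/3$. Then $\nu\le2\pi$ on $G_{t,k}$ and $\nu\ge2\pi$ on its complement. Therefore
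$$\pi(G_{t,k}^c)\le\nu(G_{t,k}^c)-\pi(G_{t,k}^c)\le\phi(2^k).$$

Put $H_{t,k}=\bigcap_{l=k}^KG_{t,l}$. This set is determined by $\mathcal F_{t-2^k}$ and increases with $k$. Moreover, $H_{t,K}=\mathcal X$ and $\pi(H_{t,k}^c)\le\rho_k^2$. Define
$$r_t(y)=\min\{k:y\in H_{t,k}\},\qquad r_t=r_t(X_t).$$
Then
$$\mathbf P(r_t>k)=\mathbf E\,\nu_{t|t-2^k}(H_{t,k}^c)\le\rho_k^2+\phi(2^k)\le2\rho_k^2,$$
so $\mathbf E\,w(r_t)\le2\sum_k2^k\rho_k\le8$. For independent data every $G_{t,k}$ equals $\mathcal X$, and $\mathbf r=\mathbf 0$.

The property of $\mathbf r$ that we shall use is the following. If a nonnegative random function $g$ is determined by $\mathcal F_{t-2^k}$, then
$$\mathbf E\big[\mathbf 1\{r_t\le k\}\,g(X_t)\big]=\mathbf E\,\nu_{t|t-2^k}(\mathbf 1_{H_{t,k}}g)\le2\,\mathbf E\,\pi(g). \tag{A.2}$$
This remains true if $g$ also depends on random variables independent of the series.

**Step 2: a recursion for all orders.** Consider sequences $m=(m^{(0)},\dots,m^{(j)})$, where $m^{(i)}$ is a finite signed measure on $\mathcal X^i$. Two measures are identified if they agree on symmetric functions. The product
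$$(m\widetilde m)^{(i)}=\sum_{l=0}^im^{(l)}\otimes\widetilde m^{(i-l)},\qquad 0\le i\le j,$$
makes these sequences a commutative algebra. We regard $\pi$ and $\delta_y$ as elements of degree one, so $e^{c\pi}$ is a finite sum for any real $c$. For a kernel $h'$ of order $i\le j$, write $m(h')=\int h'\,dm^{(i)}$.

Let $\mu_t=1$ for $t\le0$, and let $\mu_t=\mu_{t-1}+\delta_{X_t}\mu_{t-2^{k_t}}$ for $t\ge1$. Splitting tuples according to their last index shows that $\mu_n(h')=U_i^{\mathbf k}(h')$. Hence $m_t=e^{-(t\vee0)\pi}\mu_t$ satisfies $m_n(h)=V_j^{\mathbf k}(h)$ and
$$m_t=e^{-\pi}m_{t-1}+e^{-s_t\pi}\,\delta_{X_t}m_{t-2^{k_t}},\qquad s_t=\min(2^{k_t},t). \tag{A.3}$$

**Step 3: replacing the bandwidths by random signs.** Fix $x\in(0,1]$. Given real vectors $a_t=(a_{t,l})_{1\le l\le j}$ and $b_t=(b_{t,k})_{0\le k<K}$, consider the more general recursion with $m_t=1$ for $t\le0$ and
$$m_t=e^{-\pi}m_{t-1}+\Big(1+\sum_la_{t,l}\Big(\frac{\pi}{2x}\Big)^l\Big)\Big(Y_t-\sum_kb_{t,k}Y_{t,k}\Big), \tag{A.4}$$
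where
$$Y_t=\delta_{X_t}m_{t-2^{r_t}},\qquad Y_{t,k}=\frac{\sqrt{2^{-k}\rho_k}}{8x}\,\mathbf 1\{r_t\le k\}\,\delta_{X_t}\big(m_{t-2^k}-m_{t-2^{k+1}}\big).$$

Suppose that $\mathbf k\ge\mathbf r$, and choose
$$a_{t,l}=\frac{(-2xs_t)^l}{l!},\qquad b_{t,k}=8x\sqrt{2^k/\rho_k}\;\mathbf 1\{k<k_t\}.$$
The sum over $k$ then telescopes, and (A.4) becomes (A.3). For this choice $1+|a_t|^2\le\exp(4x^24^{k_t})$ and $1+|b_t|^2=1+64x^2w(k_t)$. If $W(\mathbf k)\le\omega$, then (A.1) gives
$$\prod_{t=1}^n(1+|a_t|^2)(1+|b_t|^2)\le\exp\{x^2n(4+128\omega)\}. \tag{A.5}$$

For fixed data, the value $m_n(h)$ produced by (A.4) is affine in each of the $2n$ vectors $a_1,b_1,\dots,a_n,b_n$ separately. Expand it in monomials. By the Cauchy–Schwarz inequality, its square is at most the product on the left of (A.5) times the sum of the squared coefficients. That sum does not depend on $\mathbf k$. It equals the mean of $m_n(h)^2$ when all $a_{t,l}$ and $b_{t,k}$ are independent uniform signs, because the monomials are then orthonormal.

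From now on, $m_t$ denotes the solution of (A.4) with such signs, drawn independently of the series. We have shown that
$$\mathbf E\max_{\mathbf k\ge\mathbf r,\ W(\mathbf k)\le\omega}V_j^{\mathbf k}(h)^2\le e^{x^2n(4+128\omega)}\,\mathbf E\,m_n(h)^2. \tag{A.6}$$
Let $\mathcal G_i$ be generated by $\mathcal F_i$ and the signs with time index at most $i$. Then $m_i$ is $\mathcal G_i$-measurable, and $\nu_{t|i}$ is also the conditional law of $X_t$ given $\mathcal G_i$.

**Step 4: the size of one increment.** Call a real kernel $u$ of order $i\le j$ a *unit kernel* if $\|u\|_\pi\le x^i$. For a random element $m$ of the algebra, put $\|m\|=\sup_u\|m(u)\|_2$, where $u$ ranges over all unit kernels. With $\eta_t=m_t-m_{t-1}$, define
$$A_t=\sup_u\Big\|\max_{i\le t}|m_i(u)|\Big\|_2,\qquad B_t=\max_{i\le t}\|\eta_i\|.$$
Both are nondecreasing, and $A_t=1$, $B_t=0$ for $t\le0$. The estimates below show inductively that they are finite.

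For a unit kernel $u$ of positive order, write $u_y=u(y,\cdot)$ and $f_i(y)=m_i(u_y)$. For any $m$ we have $(\delta_ym)(u)=m(u_y)$ and $(\pi m)(u)=\int m(u_y)\,\pi(dy)$. On kernels of order $0$, both $\delta_ym$ and $\pi m$ vanish. Since $\int\|u_y\|_\pi^2\,\pi(dy)=\|u\|_\pi^2$, homogeneity and Fubini's theorem give
$$\mathbf E\int m(u_y)^2\pi(dy)\le x^2\|m\|^2,\qquad \|\pi m\|\le x\|m\|,\qquad \mathbf E\,\pi\Big(\max_{i\le t}f_i^2\Big)\le x^2A_t^2. \tag{A.7}$$

Let $\bar f_{t,k}=\max_{i\le t-2^k}f_i^2$ for $0\le k\le K$, and let $\bar f_{t,K+1}=0$. The difference $\bar f_{t,k}-\bar f_{t,k+1}$ is nonnegative and determined by $\mathcal G_{t-2^k}$. By (A.2) and (A.7),
$$\mathbf E\,\bar f_{t,r_t}(X_t)=\sum_{k=0}^K\mathbf E\big[\mathbf 1\{r_t\le k\}(\bar f_{t,k}-\bar f_{t,k+1})(X_t)\big]\le2\,\mathbf E\,\pi(\bar f_{t,0})\le2x^2A_{t-1}^2. \tag{A.8}$$
In particular, $\|Y_t\|\le\sqrt2\,xA_{t-1}$. Next, $\|m_{t-2^k}-m_{t-2^{k+1}}\|\le2^kB_{t-1}$, so (A.2), (A.7) and (A.1) give
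$$\sum_k\|Y_{t,k}\|^2\le\frac{1}{32}\sum_k2^k\rho_k\,B_{t-1}^2\le\frac{B_{t-1}^2}{8}.$$

Write $\eta_t=D_t+R_t+S_t$, where
$$D_t=Y_t-\pi m_{t-1},\qquad R_t=(e^{-\pi}-1+\pi)m_{t-1},$$
and $S_t$ collects the terms of (A.4) that contain a sign with time index $t$. Then $\|D_t\|\le(1+\sqrt2)xA_{t-1}$ and $\|R_t\|\le(e^x-1-x)A_{t-1}\le x^2A_{t-1}$. By orthogonality of the signs and $\sum_{l\ge1}4^{-l}=1/3$,
$$\|S_t\|^2\le\tfrac13\|Y_t\|^2+\tfrac43\sum_k\|Y_{t,k}\|^2\le\big(xA_{t-1}+\tfrac12B_{t-1}\big)^2 .$$
Thus $\|\eta_t\|\le5xA_{t-1}+B_{t-1}/2$. By induction,
$$B_t\le10xA_{t-1},\qquad \|S_t\|\le6xA_{t-1}. \tag{A.9}$$

**Step 5: decomposition of $D_t$ over lags.** Let $\Delta_{t,k}=f_{t-2^k}-f_{t-2^{k+1}}$ for $k<K$, and let $\Delta_{t,K}=f_{t-2^K}$. Telescoping gives
$$f_{t-1}=\sum_{k=0}^K\Delta_{t,k},\qquad f_{t-2^{r_t(y)}}(y)=\sum_{k=0}^K\mathbf 1_{H_{t,k}}(y)\Delta_{t,k}(y).$$
In the $k$-th term of the second sum, substitute
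$$\delta_{X_t}=\nu_{t|t-2^k}+\sum_{0\le s<2^k}(\nu_{t|t-s}-\nu_{t|t-s-1}).$$
This yields
$$D_t(u)=\sum_{0\le k<K}Q_{t,k}+\sum_{0\le s<2^K}Z_{t,s},$$
where
$$Q_{t,k}=\nu_{t|t-2^k}(\mathbf 1_{H_{t,k}}\Delta_{t,k})-\pi(\Delta_{t,k}),$$
$$Z_{t,s}=(\nu_{t|t-s}-\nu_{t|t-s-1})(\gamma_{t,s}),\qquad \gamma_{t,s}=\sum_{k\le K:\ 2^k>s}\mathbf 1_{H_{t,k}}\Delta_{t,k}.$$
There is no term $Q_{t,K}$, because $\nu_{t|t-2^K}=\pi$ and $H_{t,K}=\mathcal X$.

Consider first $Q_{t,k}$. The restriction of $\nu_{t|t-2^k}$ to $H_{t,k}$ has a density $p$ with respect to $\pi$, and $0\le p\le2$. Hence
$$\pi\big((p-1)^2\big)\le\pi(|p-1|)\le2\phi(2^k)+\pi(H_{t,k}^c)\le3\rho_k^2 .$$
The Cauchy–Schwarz inequality, (A.7), (A.1) and (A.9) now give
$$\sum_k\|Q_{t,k}\|_2\le\sum_k\sqrt3\,\rho_k\,x\,2^kB_{t-1}\le70x^2A_{t-1}. \tag{A.10}$$

Now consider $Z_{t,s}$. The function $\gamma_{t,s}$ is determined by $\mathcal G_{t-s-1}$. So $Z_{t,s}$ equals $(\nu_{t|t-s}-\pi)(\gamma_{t,s})$ minus its conditional mean given $\mathcal G_{t-s-1}$. For fixed $s$, the variables $Z_{t,s}$ are therefore martingale differences in $t$.

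Furthermore, $\gamma_{t,s}(y)=f_{t-2^k}(y)$ for some $k\ge r_t(y)$. Thus $\gamma_{t,s}(y)^2\le\bar f_{t,r_t(y)}(y)\le\bar f_{t,0}(y)$. The measure $|\nu_{t|t-s}-\pi|$ has mass at most $2\phi(s)$ and is dominated by $\nu_{t|t-s}+\pi$. By the Cauchy–Schwarz inequality, (A.7) and (A.8),
$$\mathbf EZ_{t,s}^2\le2\phi(s)\big(\mathbf E\,\gamma_{t,s}(X_t)^2+\mathbf E\,\pi(\gamma_{t,s}^2)\big)\le6\phi(s)\,x^2A_{t-1}^2. \tag{A.11}$$

**Step 6: conclusion.** The variables $S_t(u)$ are also martingale differences. Apply Doob's inequality to $\sum_tS_t(u)$ and, for each $s$, to $\sum_tZ_{t,s}$. Apply the triangle inequality to the terms $R_t(u)$ and $Q_{t,k}$. Since $\sum_{s\ge0}\sqrt{\phi(s)}\le2$ and $12+4\sqrt6\le22$, the bounds (A.9)–(A.11) give
$$A_t\le1+22x\Big(\sum_{i=0}^{t-1}A_i^2\Big)^{1/2}+71x^2\sum_{i=0}^{t-1}A_i .$$

We claim that $A_t\le3e^{2200x^2t}$. Suppose that this holds for all smaller indices. Since $\sum_{i=0}^{t-1}e^{\lambda i}\le e^{\lambda t}/\lambda$ for $\lambda>0$,
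$$A_t\le e^{2200x^2t}\Big(1+\frac{66}{\sqrt{4400}}+\frac{213}{2200}\Big)\le3e^{2200x^2t},$$
which proves the claim.

Consequently $\|m_n(h)\|_2\le3x^{-j}e^{2200x^2n}\|h\|_\pi$. The right side of (A.6) is then at most $9x^{-2j}e^{2\Gamma x^2n}\|h\|_\pi^2$. Taking $x^2=j/(\Gamma n)\le1$ proves (3.1). $\square$

### A.2 Proof of Theorem 3.2

We first treat one segment, and write $n$ for its length. It satisfies (2.1). Take $\omega=320$ in Theorem 3.1 and put $\zeta=(e^2\Gamma M/n)^{1/2}$. If the constant in the hypothesis is large enough, then $\zeta\le1/24$. In particular, $M\le n$.

**Step 1: expansion at $\pi$.** The identity $\mu_n=e^{n\pi}(e^{-n\pi}\mu_n)$ shows that
$$U_i^{\mathbf k}(g)=\sum_{l=0}^i\frac{n^l}{l!}V_{i-l}^{\mathbf k}(\pi^lg)$$
for every kernel $g$ of order $i$. Hence
$$\Phi^{\mathbf k}(T)=\sum_{j=0}^MV_j^{\mathbf k}(h_j),\qquad h_j=\sum_{l=0}^{M-j}\frac{n^l}{l!}\pi^lg_{j+l}.$$
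By definition,
$$g_j(y_1,\dots,y_j)=\frac{(M)_j}{(2n)^j}\Big\langle T^*,\ \bigotimes_{i=1}^j(\delta_{y_i}-\delta_*)\otimes\delta_*^{\otimes(M-j)}\Big\rangle .$$
Put $\bar\pi=\delta_*+\frac12(\pi-\delta_*)$. Since $(M)_{j+l}/l!=(M)_j\binom{M-j}{l}$ and $T^*$ is symmetric, the binomial theorem gives
$$h_j(y_1,\dots,y_j)=\frac{(M)_j}{(2n)^j}\Big\langle T^*,\ \bigotimes_{i=1}^j(\delta_{y_i}-\delta_*)\otimes\bar\pi^{\otimes(M-j)}\Big\rangle . \tag{A.12}$$
In particular, $h_0=c_NF$, where $c_N=\mathbf P(\mathrm{Bin}(2N,1/2)\ge N)\ge1/2$.

**Step 2: the size of the kernels.** Let
$$T_j^*(z_1,\dots,z_j)=\Big\langle T^*,\ \bigotimes_{i=1}^j(\delta_{z_i}-\bar\pi)\otimes\bar\pi^{\otimes(M-j)}\Big\rangle$$
be the $j$-th Hoeffding projection of $T^*$ under $\bar\pi$. By orthogonality of the projections, and by Jensen's inequality given the positions of the blanks,
$$\binom Mj\|T_j^*\|_{\bar\pi}^2\le\|T^*\|_{\bar\pi}^2\le\|T\|_\pi^2 .$$

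Each $\delta_{y_i}-\delta_*$ has total mass zero, so the bracket in (A.12) equals $\langle T_j^*,\bigotimes_i(\delta_{y_i}-\delta_*)\rangle$. The map $f\mapsto f(\cdot)-f(*)$ has norm at most $2$ from $L^2(\bar\pi)$ to $L^2(\pi)$. Applying it in each coordinate and using $\binom Mj\ge(M/j)^j$, we obtain
$$\|h_j\|_\pi\le\Big(\frac Mn\Big)^j\binom Mj^{-1/2}\|T\|_\pi\le\Big(\frac{\sqrt{jM}}{n}\Big)^j\|T\|_\pi\qquad(1\le j\le M).$$
Theorem 3.1 now yields
$$\Big\|\max_{\mathbf k\ge\mathbf r,\ W(\mathbf k)\le320}\big|\Phi^{\mathbf k}(T)-c_NF\big|\Big\|_2\le3\sum_{j\ge1}\zeta^j\,\|T\|_\pi\le6\zeta\|T\|_\pi . \tag{A.13}$$

**Step 3: the ratio.** The number $\Phi^{\mathbf k}(1)$ is deterministic. We may therefore bound it by applying (A.13) to an independent series, for which $\mathbf r=\mathbf 0$. This gives $\Phi^{\mathbf k}(1)\ge1/2-6\zeta\ge1/4$ whenever $W(\mathbf k)\le320$.

By linearity, $\widehat F^{\mathbf k}-F=\Phi^{\mathbf k}(T-F)/\Phi^{\mathbf k}(1)$. Applying (A.13) to $T-F$ shows that
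$$\Xi=\max_{\mathbf k\ge\mathbf r,\ W(\mathbf k)\le320}|\widehat F^{\mathbf k}-F|\qquad\text{satisfies}\qquad\|\Xi\|_2\le24\zeta\sigma .$$

**Step 4: selection.** By Markov's inequality, $\mathbf P(\mathbf r\notin\mathcal K)\le8/160=1/20$. Suppose that $\mathbf r\in\mathcal K$. For every $\mathbf k'\in\mathcal K$ we have $W(\mathbf r\vee\mathbf k')\le W(\mathbf r)+W(\mathbf k')\le320$. The criterion in step 3 of Algorithm 1 is therefore at most $2\Xi$ at $\mathbf r$, and hence also at $\widehat{\mathbf k}$. Taking $\mathbf k'=\mathbf r$ in the criterion at $\widehat{\mathbf k}$ gives
$$|\widehat F^{\widehat{\mathbf k}}-F|\le|\widehat F^{\widehat{\mathbf k}}-\widehat F^{\widehat{\mathbf k}\vee\mathbf r}|+|\widehat F^{\widehat{\mathbf k}\vee\mathbf r}-F|\le3\Xi .$$
Call the segment *bad* if its error exceeds $R=72\sqrt{20}\,\zeta\sigma$. By Chebyshev's inequality, this has probability at most $1/20+1/20=1/10$.

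**Step 5: combining the segments.** Consecutive segments are at lag $4$, and (2.1) gives $\phi(4)\le1/16$. Given the earlier segments, each segment is therefore bad with probability at most $1/10+1/16<1/4$. By the Azuma–Hoeffding inequality, the probability that at least $L/2$ segments are bad is at most $e^{-L/8}\le\alpha$.

Otherwise, the ball around any good estimate has radius at most $2R$. The selected ball then has radius at most $2R$ and contains a good estimate, so $|\widehat F-F|\le3R$. Each segment has length of order $n/(\tau L)$, where $n$ is again the length of the full series. This proves the theorem. $\square$

### A.3 Proof of Corollary 3.3

(i) Let $T\in[0,1]$ be the rejection probability of the given test. Then $F\le1/3$ under the null hypothesis and $F\ge2/3$ under the alternative. For $C$ large, Theorem 3.2 gives $|\widehat F-F|<1/6$ with probability at least $1-\alpha$. Reject when $\widehat F>1/2$.

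(ii) By Schoenberg (1938), if a metric has negative type, then $\exp(-\lambda\,\mathrm{dist})$ is a positive definite kernel for every $\lambda>0$. Hence there is a continuous map $\psi$ from $\Theta$ into the unit sphere of a separable Hilbert space with
$$\langle\psi(\theta),\psi(\theta')\rangle=\exp\{-\mathrm{dist}(\theta,\theta')/(10\varepsilon)\}.$$
Let $\widetilde\theta$ be the given estimator, and let $T=\psi(\widetilde\theta)$, averaged over any auxiliary randomness. Then
$$\langle F,\psi(\theta(\pi))\rangle\ge\tfrac23e^{-0.1}>0.60 .$$
On the other hand, if $\mathrm{dist}(\theta',\theta(\pi))>21\varepsilon$, then
$$\langle F,\psi(\theta')\rangle\le\tfrac13+\tfrac23e^{-2}<0.43 .$$
Since $\sigma\le1$, Theorem 3.2 gives $|\widehat F-F|\le0.05$ with probability at least $1-\alpha$. Output the first point $\theta'$ of a fixed dense sequence that satisfies $\langle\widehat F,\psi(\theta')\rangle>1/2$, or a fixed point if there is none. On the event just described, such a point exists by continuity, and it lies within $21\varepsilon$ of $\theta(\pi)$.

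(iii) For $l\ge1$, let $N_l=\lfloor n/(C\tau l)\rfloor$ and $R_l=21\varepsilon(N_l)$. Let $\widehat\theta_l$ be the estimator from (ii) with $N=N_l$ and $\alpha=e^{-l}$. If $N_l=0$, let it be a fixed point of $\Theta$. Output $\widehat\theta=\widehat\theta_{\widehat l}$, where $\widehat l$ is the least $l$ such that $\mathrm{dist}(\widehat\theta_l,\widehat\theta_{l'})\le2R_{l'}$ for all $l'\ge l$.

Fix $l$. With probability at least $1-2e^{-l}$, every $\widehat\theta_{l'}$ with $l'\ge l$ is within $R_{l'}$ of $\theta(\pi)$. The radii are nondecreasing, so on this event $\widehat l\le l$ and the error is at most $3R_l$. Therefore
$$\mathbf E\,\mathrm{dist}(\widehat\theta,\theta(\pi))^q\le(3R_1)^q+\sum_{l\ge1}2e^{-l}(3R_{l+1})^q,$$
which gives the claim. $\square$

### A.4 Proof of Theorem 3.4

(i) The upper bound follows from Corollary 3.3(i) and Example 1.

For the lower bound, consider the chain that at each step draws a new value from $\pi$ with probability $\min(1,2/t_0)$ and otherwise stays where it is. It has $t_{\rm mix}\le t_0$, because $e^{-2}<1/4$. By Markov's inequality, a stationary trajectory of length $n$ uses more than $1+200n/t_0$ draws with probability at most $0.01$.

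A test for trajectories thus yields a test on $\lfloor1+200n/t_0\rfloor$ independent draws with error probabilities at most $1/3+0.01$. The majority of three independent runs has error probabilities below $0.28$. Hence $N^*\le3+600\,n^*(t_0)/t_0$.

(ii) Let $v$ be a large integer. Define a stationary chain on $\{1,\dots,v\}^2$ as follows. At each step, redraw the second coordinate uniformly. Toss a fair coin, and on heads also redraw the first coordinate. Observe this chain through a uniformly random injection $\iota$ into $\{1,\dots,v^3\}$.

For each $\iota$, the stationary law $\pi$ is uniform on the image of $\iota$. Let letters outside the image jump according to $\pi$. The transition kernel then dominates $\pi/2$, so $t_{\rm mix}\le2$.

Let $\mathcal E_\iota$ be the set of $N$-tuples in the image whose preimages have distinct first coordinates. As $v\to\infty$, $\pi^{\otimes N}(\mathcal E_\iota)\to1$. We bound the probability that the output lies in $\mathcal E_\iota$, averaged over $\iota$.

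With probability $1-o(1)$, the $n$ second coordinates are distinct, and this event is independent of the coins. Condition on it. The observed trajectory is then a uniform sequence of distinct letters, independent of the coins. Any letter that was not observed lies in the image with conditional probability at most $1/v$.

Up to probability $o(1)$, an output in $\mathcal E_\iota$ must therefore consist of the letters observed at some times $t_1<\dots<t_N$. These times are chosen independently of the coins, and each interval $(t_{l-1},t_l]$ must contain a head. By convexity, the probability of this is
$$\prod_{l=2}^N\big(1-2^{-(t_l-t_{l-1})}\big)\le\exp\big\{-(N-1)2^{-n/(N-1)}\big\}\le e^{-1}.$$
The $o(1)$ terms do not depend on the map. For large $v$, some $\iota$ thus gives a total variation distance of at least $1-e^{-1}-o(1)>1/2$.

(iii) With $2N$ independent draws, rejecting when a $1$ appears has error probability at most $e^{-2}$.

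For the lower bound, let $b=\lfloor\log_2N\rfloor$ and $X_t=\max(\xi_t,\dots,\xi_{t-b+1})$, where the $\xi_i$ are independent Bernoulli variables with $\mathbf P(\xi_i=0)=(1-1/N)^{1/b}$. Then $\mathbf P(X_t=1)=1/N$.

Recall that $\beta(s)$ is the total variation distance between the joint law of the past and the future at lag $s$ and the product of their laws. It vanishes for $s\ge b$. For $s<b$, the past and the future share $b-s$ of the variables $\xi_i$. Replacing these in the future by independent copies makes the two independent, and changes something with probability at most $2/N\le2^{-s}$. Thus $\beta(s)\le2^{-s}$.

Under the null hypothesis the trajectory is identically zero. Under this alternative it is not identically zero with probability
$$1-(1-1/N)^{(n+b-1)/b}\le\frac{n+b}{bN}.$$
A test with both error probabilities at most $1/3$ requires this to be at least $1/3$. Hence $n\ge b(N/3-1)$. $\square$

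**Remark 3.** The lower bound in (i) extends to estimation in any metric. In place of the majority vote, output one of the three estimates that lies within $2\varepsilon$ of another. If two of the three have error at most $\varepsilon$, the output has error at most $3\varepsilon$. So accuracy $\varepsilon$ from trajectories of length $n$ gives accuracy $3\varepsilon$ from at most $3+600n/t_0$ independent draws, both with probability at least $2/3$.
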